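\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\oM{\overline{\mathcal M}}
\def\cL{\mathcal L}
\def\E{\mathbb E}
\def\CP{\mathbb{C}\mathrm{P}}
\def\Om{\Omega^{(\gamma)}}
\def\sg{\mathsf g}
\def\sR{\mathsf R}
\def\sI{\mathsf I}
\def\bk{\mathbf k}
\def\fa{\mathfrak a}
\def\ii{\mathrm i}
\def\Aut{\mathop{\mathrm{Aut}}}
\def\Res{\mathop{\mathrm{Res}}}
\def\ch{\mathrm{ch}}

\begin{document}
\title{ELSV-type formulas for all weighted double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

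\begin{abstract}
We express weighted double Hurwitz numbers, for an arbitrary weight function and two arbitrary ramification profiles, as integrals of one explicit family of characteristic classes over the moduli spaces of curves. Double monotone and strictly monotone Hurwitz numbers are given by a single integral, which in the orbifold cases is taken over $\oM_{g,n}$. This goes beyond the formula of Alexandrov, Lewanski, and Shadrin for single monotone Hurwitz numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hurwitz numbers and intersection numbers}
A weighted double Hurwitz number $H^G_g(\mu,\nu)$ counts connected genus $g$ coverings of the sphere with profiles $\mu=(\mu_1,\dots,\mu_n)$ and $\nu$ over two points. The remaining ramification is weighted by a power series $G(y)$, see~\cite{GH}. The weights $e^y$, $1/(1-y)$, $1+y$, and $e^{y^a}$ give the classical, monotone, strictly monotone, and atlantes Hurwitz numbers.

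An ELSV-type formula writes such numbers as intersection numbers on the moduli spaces of curves. For the monotone weight and $\nu=(1,\dots,1)$, Alexandrov, Lewanski, and Shadrin~\cite{ALS}, and independently Do and Karev~\cite{DK}, proved that
\begin{equation}\label{eq:ALS}
H_g^{G}(\mu,\nu)=\prod_{i=1}^n\binom{2\mu_i}{\mu_i}\int_{\oM_{g,n}}e^{\sum K_j\kappa_j}\prod_{i=1}^n\sum_{j\ge0}\frac{(2\mu_i+2j-1)!!}{(2\mu_i-1)!!}\psi_i^j,
\end{equation}
where $\exp(-\sum_{j\geq1} K_j\zeta^j)=\sum_{j\ge0}(2j+1)!!\,\zeta^j$. The other results closest to ours are the following.
\begin{itemize}
\item For $G=e^y$, the original formula~\cite{ELSV} was extended by Johnson, Pandharipande, and Tseng~\cite{JPT}, and then to all $\nu$ by Borot, Do, Karev, Lewa\'nski, and Moskovsky~\cite{BDKLM}.
\item For completed cycles of one length and $\nu=(s,\dots,s)$ there is Zvonkine's $qr$-ELSV formula, proved in~\cite{DKPS}. Borot, Karev, and Lewa\'nski~\cite{BKL} obtain further formulas and relations for Chiodo integrals by deforming spectral curves.
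\item Borot and Garcia-Failde~\cite{BG} treat the strictly monotone weight with $\nu=(2,\dots,2)$.
\item The recent paper~\cite{ABDKS} treats a family whose spectral curve has $y=\log(1+z^r)$.
\end{itemize}
The overview in~\cite[Section 1.1]{BDKLM} lists the orbifold monotone case as unknown and the orbifold strictly monotone case as only partially known.

Whenever topological recursion holds, it does produce some cohomological field theory~\cite{Ey,DOSS}; for theories attached to the curves of these two orbifold problems see~\cite{CGG,CLPS}. But that theory changes with the problem, and in general it is described only by asymptotic expansions of integrals. Moreover, the ordinary recursion fails for some weights, including the atlantes one~\cite{BKW}. Our aim is a formula in explicit characteristic classes that serves all $G$ and all $\nu$.

\subsection{Outline of the argument}

\subsubsection*{Step 1: From a weight to a family of curves}
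A given Hurwitz number involves finitely many coefficients of $G$. So we may replace $G$ by $(1+\gamma P)^{1/\gamma}$, where $\gamma=\pm1$ and $P$ is a monic polynomial of large degree. For these weights topological recursion is known~\cite{ACEH,BDKS}.

\subsubsection*{Step 2: From the symmetric curve to characteristic classes}
The resulting family of spectral curves contains
\begin{equation}\label{eq:base}
x_0=\log z-\tfrac1\gamma\log(1+\gamma z^r),\qquad y_0=z^s .
\end{equation}
The Laplace integrals of this curve are beta integrals. Their three gamma factors correspond to three Chern classes, whose product we call $\Om$.

\subsubsection*{Step 3: From deformation parameters to marked points}
We find coordinates in which the deformation of~\eqref{eq:base} is linear, up to terms that do not affect the number in question. Each parameter then contributes one marked point.

\subsubsection*{Origin of the methods}
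For $\gamma=0$, Step 2 is the theorem of Lewanski, Popolitov, Shadrin, and Zvonkine~\cite{LPSZ}, whose computation we follow. Beta integrals play the same role for the orbifold topological vertex~\cite{FLZ}. Deforming a symmetric curve in order to obtain ELSV-type formulas is the method of~\cite{BDKLM,BKL}, and our condition on the parts of $\nu$ is the boundedness condition of~\cite{JPT}. What we add is the class $\Om$ for $\gamma\neq0$ and the solution of the deformation problem in which the logarithmic singularities of $x$ move.

\subsection{Results in this paper}
The main result is Theorem~\ref{thm:main}. It implies that
\begin{itemize}
\item[--] every double monotone or strictly monotone Hurwitz number is a single integral over $\oM_{g,n+\ell(\nu)}$ (Corollary~\ref{cor:double});
\item[--] for $\nu=(r,\dots,r)$ it is a single integral over $\oM_{g,n}$, which settles both orbifold cases mentioned above (Corollary~\ref{cor:orb});
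\item[--] for every power series $G$, the number $H^G_g(\mu,\nu)$ is an explicit finite combination of genus $g$ integrals that do not depend on $G$ (Corollary~\ref{cor:all}).
\end{itemize}
Here we leave aside the unstable cases, where the moduli space does not exist. To our knowledge these three statements are new. Theorem~\ref{thm:main} also covers $\gamma=0$, that is, mixed completed cycles. That case is close to~\cite{BKL}, and we claim no priority for it.

\subsection{Organization of the paper}
Section~\ref{sec:hurwitz} contains the definitions and the input for Step 1. Sections~\ref{sec:classes} and~\ref{sec:variation} carry out Steps 2 and 3. The formulas are stated and proved in Section~\ref{sec:ELSV}. Section~\ref{sec:examples} gives special cases and numerical checks.

\section{Weighted Hurwitz numbers}\label{sec:hurwitz}

In this section we fix the normalization of the Hurwitz numbers and recall their spectral curves.

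\subsection{Basic definitions}
Let $G(y)=1+G_1y+G_2y^2+\cdots$. We write $\mathsf s_\lambda$ for the Schur function in the power sum variables and $\mathsf{cr}\,\square$ for the content of a box. The numbers $H_g^G(\mu,\nu)$ are defined by
\begin{multline}\label{eq:defH}
\log\sum_\lambda \mathsf s_\lambda(\mathbf p)\,\mathsf s_\lambda(\mathbf q/\hbar)\prod_{\square\in\lambda}G(\hbar\,\mathsf{cr}\,\square)\\
=\sum_{g\ge0,\;n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu\in\mathbb Z_{>0}^n}\ \sum_{\nu\vdash|\mu|}H^G_g(\mu,\nu)\,p_\mu q_\nu .
\end{multline}
Thus the parts of $\mu$ are labeled and those of $\nu$ are not. Throughout the paper
\[
b:=2g-2+n+\ell(\nu).
\]
The number $H^G_g(\mu,\nu)$ is a polynomial in $G_1,\dots,G_b$. It is homogeneous of weight $b$ when $G_k$ has weight $k$.

In the terminology of~\cite{ALS}, it is $|\Aut\mu|$ times the connected Hurwitz number of the block $[\hbar^b]\prod_iG(\hbar\mathcal J_i)$, where the $\mathcal J_i$ are the Jucys--Murphy elements. Any product of monotone, strictly monotone, and atlantes blocks is a coefficient of such a block, for a weight depending on parameters.

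\subsection{Spectral curves}
Let $P(y)$ and $S(z)=\sum q_iz^i$ be polynomials without constant terms, and let $\gamma\in\mathbb C$. On $\CP^1$ consider
\begin{equation}\label{eq:curve}
x=\log z-\tfrac1\gamma\log\bigl(1+\gamma P(S(z))\bigr),\qquad y=S(z),\qquad B=\frac{dz_1dz_2}{(z_1-z_2)^2}.
\end{equation}
For $\gamma=0$ we mean the limit $x=\log z-P(S(z))$. Assume that the zeros of $dx$ are simple and are not zeros of $dy$. Let $\omega_{g,n}$ be the differentials of topological recursion~\cite{EO}, with $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and the kernel
\[
\frac{\int_{\sigma z}^zB(z_0,\cdot)}{2(y(z)-y(\sigma z))\,dx(z)},
\]
where $\sigma$ is the local involution. We define $h_{g,\mu}$ by the expansion at $z_i=0$ in the coordinate $X=e^x$:
\begin{equation}\label{eq:defh}
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}=\sum_\mu h_{g,\mu}\prod_{i=1}^n d(X_i^{\mu_i}).
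\end{equation}

\begin{theorem}[{\cite[Family I]{BDKS}}]\label{thm:BDKS}
For $\gamma=1,-1,0$ let, respectively,
\begin{equation}\label{eq:weights}
G=1+P(y),\qquad G=\frac1{1-P(y)},\qquad G=\exp\Bigl(\frac1\hbar\int_{y-\hbar/2}^{y+\hbar/2}P\Bigr).
\end{equation}
If $P$ and $S$ are in general position, then $h_{g,\mu}=\sum_\nu H^G_g(\mu,\nu)q_\nu$.
\end{theorem}

The third weight depends on $\hbar$, which does no harm in~\eqref{eq:defH}. Both sides of the equality are holomorphic in the coefficients of $P$ and $S$ near the curve~\eqref{eq:base}, provided $\gamma\ne r$. So the equality holds in a full neighborhood of that curve.

\section{A deformation of the Chiodo classes}\label{sec:classes}

In this section $r,s$ are positive integers and $\gamma\neq r$ is a complex number. From now on
\[
\beta:=r-\gamma,\qquad u:=\gamma/\beta .
\]

\subsection{Definition of the classes}
Let $a_1,\dots,a_n\in\{1,\dots,r\}$ satisfy $\sum a_i\equiv s(2g-2+n)\pmod r$. Consider the moduli space of roots
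\[
\cL^{\otimes r}\cong\omega_{\log}^{\otimes s}\Bigl(-\sum a_iD_i\Bigr),
\]
where the $D_i$ are the marked points~\cite{Chi}. Let $\pi$ be its universal curve and $\epsilon$ its projection to $\oM_{g,n}$, which has degree $r^{2g-1}$. Put $D=\sum D_i$ and $c^{[t]}=\sum t^ic_i$, and let $\E$ be the Hodge bundle.

\begin{definition}
We set
\[
\Om_{g,n}(r,s;a):=c^{[\gamma/r]}(\E)\cdot\epsilon_*\Bigl(c\bigl(-R\pi_*\cL\bigr)\;c^{[u]}\bigl(-R\pi_*(\cL^{-1}(-D))\bigr)\Bigr).
\]
If the congruence fails, the class is zero.
\end{definition}

For $\gamma=0$ this is the Chiodo class. To make it explicit, we use the Bernoulli polynomials $B_j(h)$ and the series
\[
\sg_h(\zeta):=\exp\Bigl(-\sum_{j\ge1}\frac{B_{j+1}(h)}{j(j+1)}(-\zeta)^j\Bigr).
\]
They satisfy $\sg_{1-h}(\zeta)=1/\sg_h(-\zeta)$ and $\sg_{h+1}(\zeta)=(1+h\zeta)\sg_h(\zeta)$. Define $\sR_a$ and $T_j$ by
\[
\sR_a(\zeta):=\frac{\sg_{a/r}(\zeta)\,\sg_{1-a/r}(u\zeta)}{\sg_0(\gamma\zeta/r)},\qquad
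e^{-\sum_{j\ge1}T_j\zeta^j}:=\frac{\sg_{s/r}(\zeta)\,\sg_{-s/r}(u\zeta)}{\sg_0(\gamma\zeta/r)} .
\]
Since $\sR_0=\sR_r$, the index of $\sR_a$ for $0\le a\le r$ may be regarded as a residue modulo $r$.

\begin{lemma}\label{lem:graphs}
The class $\Om_{g,n}(r,s;a)$ equals
\[
\sum_{\Gamma,w}\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\,(\iota_\Gamma)_*\Bigl[\prod_ve^{\sum T_j\kappa_j(v)}\prod_{i=1}^n\sR_{a_i}(\psi_i)\prod_{(h,h')}\frac{1-\sR_{w(h)}(\psi_h)\sR_{w(h')}(\psi_{h'})}{\psi_h+\psi_{h'}}\Bigr].
\]
Here $\Gamma$ runs over stable graphs, with gluing maps $\iota_\Gamma$. The function $w$ assigns residues modulo $r$ to half-edges. It equals $a_i$ on the $i$th leg, sums to $0$ on each edge $(h,h')$, and sums to $s(2g(v)-2+n(v))$ at each vertex $v$.
\end{lemma}

\begin{proof}
Chiodo's formula~\cite{Chi}, valid for all integers $s$ and $a_i$, states that $(j+1)!\,\ch_j(R\pi_*\cL)$ equals
\[
B_{j+1}(\tfrac sr)\kappa_j-\sum_iB_{j+1}(\tfrac{a_i}r)\psi_i^j+\frac r2\sum_{w=0}^{r-1}B_{j+1}(\tfrac wr)\,(\iota_w)_*\frac{\psi^j-(-\psi')^j}{\psi+\psi'} ,
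\]
where $\iota_w$ is the boundary map with residue $w$ on the branch of $\psi$.

The bundle $\cL^{-1}(-D)$ is an $r$th root of $\omega_{\log}^{\otimes(-s)}(-\sum(r-a_i)D_i)$, with opposite residues at the nodes. So the same formula holds for it with the arguments $-s/r$, $1-a_i/r$, and $1-w/r$. By Mumford's relation $c^{[t]}(\E)=c^{[t]}(R\pi_*\mathcal O)$, and for $\mathcal O$ the formula holds with all arguments equal to $0$.

Now $\log c^{[t]}(-V)=\sum_j(-t)^j(j-1)!\,\ch_j(V)$. So the logarithm of our product of three classes has the same shape as for the Chiodo class, with the coefficients given by $T_j$ and $\log\sR_a$. Exponentiating and pushing forward as in~\cite[Corollary 4]{JPPZ} gives the sum over graphs.
\end{proof}

\subsection{The spectral curve of the classes}
Denote by $\omega^0_{g,n}$ the differentials of the curve~\eqref{eq:base}. We have
\[
dx_0=\frac{1-\beta z^r}{1+\gamma z^r}\frac{dz}z .
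\]
For $1\le a\le r$ and $j\ge0$ put
\[
\xi_{a,j}:=\Bigl(\frac1r\frac d{dx_0}\Bigr)^j\frac{z^{r-a}}{1-\beta z^r}.
\]

\begin{proposition}\label{prop:base}
For $\chi:=2g-2+n>0$ we have
\[
\omega^0_{g,n}=\frac{(r\beta)^{g-1+n}}{s^{\chi}}\sum_{\substack{a_1,\dots,a_n\\ j_1,\dots,j_n}}\beta^{(s\chi-\sum a_i)/r}\int_{\oM_{g,n}}\Om_{g,n}(r,s;a)\prod_{i=1}^n\psi_i^{j_i}\;\prod_{i=1}^nd\xi_{a_i,j_i}(z_i).
\]
\end{proposition}

We use the theorem of~\cite{Ey,DOSS} in the normalization of~\cite[Section 3]{LPSZ}, which we now state. Let $dx$ be rational with simple zeros $o_0,\dots,o_{r-1}$. Near $o_i$ choose a coordinate $w$ with $x=x(o_i)-w^2/2r$. Write $\langle\alpha\rangle_i$ for the formal Gaussian integral $(2\pi\zeta)^{-1/2}\int e^{-w^2/2\zeta}\alpha$ at $o_i$. Let $\eta_i(z)$ be a primitive of the value of $B(z,\cdot)/dw$ at $o_i$. On the space with basis $e_0,\dots,e_{r-1}$ define an operator $R^{-1}(\zeta)$, and define constants $\Delta_i$ and $T_{i,j}$, by
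\[
R^{-1}(\zeta)e_i=-\zeta\sum_k\langle d\eta_i\rangle_k\,e_k,\qquad \langle dy\rangle_i=r\Delta_i\,e^{-\sum_{j\ge1}T_{i,j}\zeta^j}.
\]
Let $\mathcal A_{g,n}$ be the sum over stable graphs, weighted by $1/|\Aut\Gamma|$, with the following decorations.
\begin{itemize}
\item A vertex sends $e_i^{\otimes n(v)}$ to $\Delta_i^{2-2g(v)-n(v)}e^{\sum_jT_{i,j}\kappa_j}$ and all other basis tensors to zero.
\item A leg carries $R^{-1}(\psi)$.
\item An edge carries $\sum_i\bigl(e_i\otimes e_i-R^{-1}(\psi)e_i\otimes R^{-1}(\psi')e_i\bigr)/(\psi+\psi')$.
\end{itemize}
Then
\begin{equation}\label{eq:DOSS}
\omega_{g,n}=\sum_{\substack{i_1,\dots,i_n\\ j_1,\dots,j_n}}\int_{\oM_{g,n}}\mathcal A_{g,n}(e_{i_1},\dots,e_{i_n})\prod_{k=1}^n\psi_k^{j_k}\;d\Bigl(\Bigl(\frac1r\frac d{dx}\Bigr)^{j_k}\eta_{i_k}(z_k)\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
The zeros of $dx_0$ are $o_i=J^io_0$, where $o_0^r=1/\beta$ and $J=e^{2\pi\ii/r}$. At these points $(z\partial_z)^2x_0=-\beta$. So we take $w=\sqrt{r\beta}\,\log(z/o_i)+\cdots$, with the same square root for all $i$. Then
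\begin{equation}\label{eq:eta}
\eta_i=\frac{1}{\sqrt{r\beta}\,(1-z/o_i)}=\frac{\sqrt{r\beta}}r\sum_{a=1}^ro_i^a\,\xi_{a,0}.
\end{equation}

We claim that for $a\geq0$ and $\varepsilon\in\{0,1\}$
\begin{equation}\label{eq:laplace}
\Bigl\langle\frac{z^a}{(1+\gamma z^r)^\varepsilon}\frac{dz}z\Bigr\rangle_i=\frac{o_i^a\,(\beta/r)^\varepsilon}{\sqrt{r\beta}}\cdot\frac{\sg_{a/r}(\zeta)\,\sg_{\varepsilon-a/r}(u\zeta)}{\sg_0(\gamma\zeta/r)} .
\end{equation}
The first factor on the right is the value of the form divided by $dw$ at $o_i$, so the constant terms agree. After division by this factor, the coefficients on both sides are rational in $\gamma$ and independent of $i$. We may therefore assume that $0<\gamma<r$ and that $o_i$ is real and positive.

In that case $o_i$ is the maximum of $x_0$ on the positive ray, and $x_0\to-\infty$ at both ends. The formal integral is then, up to an elementary factor, the expansion as $\zeta\to+0$ of
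\[
\int_0^\infty\frac{z^a\,e^{rx_0/\zeta}}{(1+\gamma z^r)^\varepsilon}\frac{dz}z=\frac{\gamma^{-a/r-1/\zeta}}r\cdot\frac{\Gamma\bigl(\frac1\zeta+\frac ar\bigr)\,\Gamma\bigl(\frac1{u\zeta}+\varepsilon-\frac ar\bigr)}{\Gamma\bigl(\frac r{\gamma\zeta}+\varepsilon\bigr)} .
\]
Stirling's formula $\Gamma(\frac1\zeta+h)\sim\sqrt{2\pi}\,\zeta^{\frac12-h-\frac1\zeta}e^{-\frac1\zeta}\sg_h(\zeta)$ and the equality $\sg_1=\sg_0$ give~\eqref{eq:laplace}.

The case $\varepsilon=0$, $a=s$ shows that $r\Delta_i=s\,o_i^s/\sqrt{r\beta}$ and $T_{i,j}=T_j$. Integration by parts gives $-\zeta\langle d\eta_i\rangle_k=r\langle\eta_i\,dx_0\rangle_k$, and
\begin{equation}\label{eq:xidx}
\xi_{a,0}\,dx_0=\frac{z^{r-a}}{1+\gamma z^r}\frac{dz}z .
\end{equation}
Hence~\eqref{eq:eta} and the case $\varepsilon=1$ yield
\[
R^{-1}(\zeta)e_i=\frac1r\sum_k\sum_{a=1}^rJ^{(k-i)a}\,\sR_a(\zeta)\,e_k .
\]

We pass to the basis $v_a=\frac1r\sum_iJ^{ai}e_i$. In this basis
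\begin{gather*}
R^{-1}v_a=\sR_av_a,\qquad \sum_ie_i\otimes e_i=r\sum_av_a\otimes v_{-a},\\
\sum_ie_i\otimes\eta_i=\sqrt{r\beta}\,\sum_{a=1}^r o_0^a\,v_a\otimes\xi_{a,0}.
\end{gather*}
A vertex of type $(g,n)$ sends $v_{a_1}\otimes\dots\otimes v_{a_n}$ to $(r\Delta_0)^{-\chi}r^{2g-1}e^{\sum T_j\kappa_j}$ if $\sum a_i\equiv s\chi \pmod r$, and to zero otherwise. Comparing with Lemma~\ref{lem:graphs}, we get
\[
\mathcal A_{g,n}(v_{a_1},\dots,v_{a_n})=(r\Delta_0)^{-\chi}\,\Om_{g,n}(r,s;a).
\]
Substitute this into~\eqref{eq:DOSS}. The resulting constant is $(\sqrt{r\beta})^{\chi+n}s^{-\chi}o_0^{\sum a_i-s\chi}$, which is the one in the statement.
\end{proof}

For a positive integer $\mu$, let $\bar\mu\in\{1,\dots,r\}$ be congruent to $-\mu$ modulo $r$, and put
\[
A_\mu:=\frac1{\lfloor\mu/r\rfloor!}\prod_{i=1}^{\lfloor\mu/r\rfloor}(\mu-i\gamma).
\]
With $X_0=e^{x_0}$, Equation~\eqref{eq:xidx} gives
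\[
[X_0^\mu]\,\xi_{a,0}=\Res_{z=0}X_0^{-\mu}\xi_{a,0}\,dx_0=[z^{\mu+a-r}]\,(1+\gamma z^r)^{\mu/\gamma-1}.
\]
Therefore
\begin{equation}\label{eq:leaf}
[X_0^\mu]\,\xi_{a,j}=\delta_{a,\bar\mu}\,A_\mu\,(\mu/r)^j .
\end{equation}

\section{Variation of the spectral curve}\label{sec:variation}

In this section $r=Ns$ for a positive integer $N$, and $\gamma\neq0,r$. We consider the curves~\eqref{eq:curve} with
\begin{equation}\label{eq:family}
S=z^s+\sum_{i=1}^{s-1}q_iz^i,\qquad P=y^N+\theta(y),\qquad\theta(y)=\sum_{k=1}^{N-1}\theta_ky^k ,
\end{equation}
for small $(q,\theta)$. At the origin we recover~\eqref{eq:base}.

\subsection{The Taylor series of the differentials}
Let $U\subset\CP^1$ be the complement of small open disks centered at the points $o_i$. Let $C\subset U$ be the union of slightly larger, positively oriented circles around them.

\begin{lemma}\label{lem:phi}
There is a holomorphic function $f(z;q,\theta)$, $z\in U$, such that $\phi(z)=ze^f$ satisfies $x\circ\phi=x_0$, that is,
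\begin{equation}\label{eq:phi}
1+\gamma P(S(ze^f))=(1+\gamma z^r)\,e^{\gamma f}.
\end{equation}
It vanishes for $(q,\theta)=0$ and at $z=0,\infty$.
\end{lemma}

\begin{proof}
The function
\[
\frac{\bigl(1+\gamma P(S(ze^f))\bigr)e^{-\gamma f}-1-\gamma z^r}{\gamma(1-\beta z^r)}
\]
is holomorphic on $U$, including $z=\infty$. At $(f,q,\theta)=0$ it vanishes and its derivative in $f$ is $-1$. So the implicit function theorem applies on the compact set $U$. At $z=0$ and $z=\infty$ the function equals $(e^{-\gamma f}-1)/\gamma$ and $(1-e^{\beta f})/\beta$, so $f$ vanishes there.
\end{proof}

Put $Y=S\circ\phi$. The form
\[
\phi^*\omega_{0,1}-\omega^0_{0,1}=(Y-z^s)\,dx_0
\]
has no periods on $C$, since $\omega_{0,1}$ and $\omega_{0,1}^0$ are holomorphic inside $\phi(C)$ and $C$, respectively. Let $\Lambda$ be its primitive near $C$. For a form $\alpha$ without periods on $C$, define
\[
\sI\alpha:=\frac1{2\pi\ii}\oint_C\Lambda\,\alpha .
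\]
We write $\sI^M$ for the application of $\sI$ in $M$ variables.

The next statement is an integrated form of the variational formula of Eynard and Orantin~\cite[Theorem 5.1]{EO}; compare~\cite{BDKLM,BKL,ABDKS}. We include a proof because here the logarithmic singularities of $x$ move.

\begin{proposition}\label{prop:taylor}
For $(g,n)\ne(0,1)$ we have, as formal series in $(q,\theta)$,
\begin{equation}\label{eq:taylor}
\phi^*\omega_{g,n}=\sum_{M\ge0}\frac1{M!}\,\sI^M\omega^0_{g,n+M}.
\end{equation}
For $z$ near $0$ we also have
\begin{equation}\label{eq:taylor01}
\phi^*\omega_{0,1}=\omega^0_{0,1}+\Pi+\sum_{M\ge2}\frac1{M!}\,\sI^M\omega^0_{0,1+M},
\end{equation}
where the form $\Pi$ depends linearly on the polar part of $Y-z^s$ at $\infty$ and on the values of $Y-z^s$ at the roots of $1+\gamma z^r$.
\end{proposition}

\begin{proof}
We restrict to a line $\tau\mapsto(\tau q,\tau\theta)$ and denote $\partial_\tau$ by a dot. Let $\nabla$ be the derivative in $\tau$ at fixed values of $x$, so that $\phi^*\nabla=\partial_\tau\phi^*$. It is $\partial_\tau$ minus the Lie derivative, in all variables, along the vector field
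\[
\frac{\dot x}{dx}=-\frac{z\dot W}{1+\gamma W-zW'}\,\partial_z,\qquad W=P\circ S .
\]
The denominator has degree $r$ and $\deg\dot W<r$. So this field is holomorphic on $\CP^1$ away from the zeros of $dx$. Consequently, for $(g,n)\ne(0,1)$, the form $\nabla\omega_{g,n}$ has poles only at the zeros of $dx$. This includes $\nabla B$, which is regular on the diagonal.

Near the zeros of $dx$ we have $\nabla\omega_{0,1}=\dot y\,dx-\dot x\,dy=d\Phi$ with $\Phi$ holomorphic. Set $\tilde\omega_{0,1}=d\Phi$, and for $(g,n)\neq(0,1)$ set
\[
\tilde\omega_{g,n}=\sum_{o:\,dx(o)=0}\Res_{z'=o}\Phi(z')\,\omega_{g,n+1}(z',\cdot).
\]
We first show that $\nabla\omega_{g,n}=\tilde\omega_{g,n}$.

Recall the loop equations~\cite{BS}. For $z$ near a zero of $dx$ and $Z=\{z_1,\dots,z_n\}$, the expressions
\begin{gather*}
\omega_{g,n+1}(z,Z)+\omega_{g,n+1}(\sigma z,Z),\\
\omega_{g-1,n+2}(z,\sigma z,Z)+\sum_{\substack{g_1+g_2=g\\Z_1\sqcup Z_2=Z}}\omega_{g_1,|Z_1|+1}(z,Z_1)\,\omega_{g_2,|Z_2|+1}(\sigma z,Z_2)
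\end{gather*}
are holomorphic functions of $x(z)$ multiplied by $dx(z)$ and $dx(z)^2$, respectively. Applying $\nabla$ preserves this property. So the forms $\nabla\omega$ satisfy the linearized loop equations.

The forms $\tilde\omega$ satisfy them too. To see this, add a point $z'$ to $Z$ and integrate against $\Phi(z')/2\pi\ii$ over circles around the zeros of $dx$ that enclose $z$ and $\sigma z$ but not $Z$. A stable factor containing $z'$ becomes the corresponding $\tilde\omega$, and the factor $B(z,z')$ becomes $d\Phi(z)$.

We now argue by induction on $2g-2+n$. Let $\alpha(z)=(\nabla\omega_{g,n+1}-\tilde\omega_{g,n+1})(z,Z)$. By the induction hypothesis, both $\alpha(z)+\alpha(\sigma z)$ and $y(\sigma z)\alpha(z)+y(z)\alpha(\sigma z)$ are holomorphic multiples of $dx$. So is $(y(z)-y(\sigma z))\alpha(z)$, and hence $\alpha$ is regular at the zeros of $dx$. It has no other poles on $\CP^1$, so $\alpha=0$.

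Since $\dot\Lambda=\phi^*\Phi$ up to a locally constant function, we have proved that
\[
\partial_\tau\,\phi^*\omega_{g,n}=\dot\sI\,\phi^*\omega_{g,n+1},\qquad(g,n)\ne(0,1).
\]
The right hand sides of~\eqref{eq:taylor} satisfy the same system, because the $\omega^0_{g,n}$ are symmetric. They also have the same values at $\tau=0$. The system determines all Taylor coefficients in $\tau$ recursively, which proves~\eqref{eq:taylor}.

Finally, let $z$ lie outside $C$. As $\Phi$ is holomorphic, $\dot\sI\,\phi^*B$ vanishes at $z$. By~\eqref{eq:taylor} for $(g,n)=(0,2)$, the sum $\sum_{M\ge1}\sI^M\omega^0_{0,1+M}/M!$ is then independent of $\tau$, hence zero. Therefore
\[
\sum_{M\ge2}\frac{\sI^M\omega^0_{0,1+M}}{M!}=-\frac{dz}{2\pi\ii}\oint_C\frac{d\Lambda(z')}{z'-z}=d\Lambda(z)-\Pi,\qquad \Pi:=dz\sum\Res_{z'}\frac{d\Lambda(z')}{z-z'} .
\]
The last sum is over $\infty$ and the roots of $1+\gamma z^r$; there is no residue at $0$ because $Y(0)=0$. The form $dx_0(z')/(z-z')$ is regular at $\infty$ and has simple poles at those roots. This gives the stated dependence of $\Pi$.
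\end{proof}

\subsection{Linearizing coordinates}
For $k\ge1$ define
\begin{equation}\label{eq:tk}
t_k:=\frac N{\gamma(k+1)}\,[y^k]\bigl(1+\gamma\theta(y)\bigr)^{(k+1)/N}.
\end{equation}
This is a polynomial in $\gamma$ and $\theta$, homogeneous of weight $k$ when $\theta_i$ has weight $i$. For $k<N$ it equals $\theta_k$ plus a polynomial in $\gamma,\theta_1,\dots,\theta_{k-1}$, and it reduces to $\theta_k$ at $\gamma=0$. So $t_1,\dots,t_{N-1}$ can replace $\theta_1,\dots,\theta_{N-1}$ as coordinates.

Let $\fa\subset\mathbb C[[q,t]]$ be the ideal generated by the products $q_iq_j$ with $i+j>s$ and by the monomials in $t$ of weight at least $N$.

\begin{lemma}\label{lem:Y}
Modulo $\fa$ we have
\begin{align*}
Y(z_*)-z_*^s&\equiv\frac\gamma N\sum_{k=1}^{N-1}t_k\,z_*^{s(k+1)}&&\text{if }1+\gamma z_*^r=0,\\
Y(z)-z^s&\equiv-u\sum_{i=1}^{s-1}q_iz^i+O(1)&&\text{as }z\to\infty .
\end{align*}
\end{lemma}

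\begin{proof}
By~\eqref{eq:phi}, the value $Y(z_*)$ is the root of $1+\gamma P$ close to $z_*^s$. Since $z_*^{sN}=-1/\gamma$, it satisfies $Y=z_*^s(1+\gamma\theta(Y))^{1/N}$. Lagrange inversion gives
\[
Y(z_*)=z_*^s+\frac\gamma N\sum_{k\ge1}t_k\,z_*^{s(k+1)}.
\]
For $k\ge N$ we have $t_k\in\fa$ by homogeneity. This proves the first congruence.

At infinity $f=O(1/z)$ and $Y\sim z^s$. So~\eqref{eq:phi} gives $Y^N=z^re^{\gamma f}+O(z^{r-s})$, that is,
\[
Y=z^se^{\gamma f/N}+O(1).
\]
Comparing with $Y=S(ze^f)$, we obtain
\[
e^{\gamma f/N}-e^{sf}=\sum_iq_iz^{i-s}e^{if}+O(z^{-s}).
\]
As $\gamma/N-s=-\beta/N\ne0$, this determines $f$ up to $O(z^{-s})$ as a power series in the quantities $q_iz^{i-s}$. Its linear part is $-\frac N\beta\sum q_iz^{i-s}$. A product $q_iq_jz^{i+j-2s}$ is $O(z^{-s})$ if $i+j\le s$, and it lies in $\fa$ otherwise. So all nonlinear terms can be dropped, and $Y-z^s\equiv\frac\gamma Nz^sf+O(1)$ gives the second congruence.
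\end{proof}

\begin{proposition}\label{prop:times}
Modulo $\fa$ we have
\[
\sI(d\xi_{a,j})\equiv\sum_{i=1}^{s-1}\delta_{a,i}\,\frac{q_i}\beta\Bigl(\frac{u\,i}r\Bigr)^j+\delta_{j,0}\sum_{k=1}^{N-1}\delta_{a,s(k+1)}\,\frac{t_k}N .
\]
\end{proposition}

\begin{proof}
Integrating by parts and moving the contour, we see that $\sI(d\xi_{a,j})$ is the sum of the residues of $(Y-z^s)\,\xi_{a,j}\,dx_0$ outside $C$. For $j=0$ the form $\xi_{a,j}\,dx_0$ is given by~\eqref{eq:xidx}. For $j\ge1$ it equals $\frac1r d\xi_{a,j-1}$ and is holomorphic outside $C$. In both cases there is no contribution from $z=0$, since $Y(0)=0$.

The roots $z_*$ of $1+\gamma z^r$ contribute only for $j=0$. The residue of~\eqref{eq:xidx} at $z_*$ is $z_*^{-a}/(\gamma r)$. By Lemma~\ref{lem:Y} their total contribution is
\[
\sum_{k=1}^{N-1}\frac{t_k}N\cdot\frac1r\sum_{z_*}z_*^{s(k+1)-a}.
\]
Since $|s(k+1)-a|<r$, the average over $z_*$ equals $\delta_{a,s(k+1)}$.

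At infinity $dx_0=-u^{-1}(1+O(z^{-r}))\,dz/z$, so
\[
\xi_{a,j}\,dx_0=\frac1\gamma\Bigl(\frac{ua}r\Bigr)^jz^{-a}\bigl(1+O(z^{-r})\bigr)\frac{dz}z .
\]
This form is regular at $\infty$, so only the polar part of $Y-z^s$ matters. Lemma~\ref{lem:Y}, together with $\Res_\infty dz/z=-1$ and $u/\gamma=1/\beta$, gives the first sum in the statement.
\end{proof}

\section{ELSV-type formulas}\label{sec:ELSV}

\subsection{The general formula}
Fix positive integers $s$ and $N$, put $r=Ns$, and let $\gamma\in\{1,-1,0\}$ with $\gamma\ne r$. Let $G$ be the weight~\eqref{eq:weights} associated with $P=y^N+\theta(y)$. Through~\eqref{eq:tk} we regard $H^G_g(\mu,\nu)$ as a polynomial in $t_1,\dots,t_{N-1}$.

Let $\nu\vdash|\mu|$ have no part larger than $s$, and let $\nu'=(\nu_1,\dots,\nu_\ell)$ consist of its parts smaller than $s$. For a possibly empty partition $\bk=(k_1,\dots,k_m)$ define
\[
\mathcal I_g(\mu,\nu',\bk):=\int_{\oM_{g,n+\ell+m}}\frac{\Om_{g,n+\ell+m}\bigl(r,s;\bar\mu,\nu',s(\bk+1)\bigr)}{\prod_{i=1}^n\bigl(1-\frac{\mu_i}r\psi_i\bigr)\prod_{i=1}^\ell\bigl(1-\frac{u\nu_i}r\psi_{n+i}\bigr)} .
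\]
The list of indices here is $\bar\mu_1,\dots,\bar\mu_n$, $\nu_1,\dots,\nu_\ell$, $s(k_1+1),\dots,s(k_m+1)$.

\begin{theorem}\label{thm:main}
Assume that $\nu_i+\nu_j\le s$ for $1\le i<j\le\ell$. Let $\bk$ be a partition of the remainder of $b$ modulo $N$, and assume that $2g-2+n+\ell+m>0$. Then
\begin{multline}\label{eq:main}
[t_{k_1}\cdots t_{k_m}]\,H^G_g(\mu,\nu)\\
=\frac{N^{2g-2+n+\ell}\,\beta^{\,g-1+m+\lfloor b/N\rfloor}}{r^{g-1}\,|\Aut\nu'|\,|\Aut\bk|}\prod_{i=1}^n\frac{A_{\mu_i}}{\beta^{\lfloor\mu_i/r\rfloor}}\cdot\mathcal I_g(\mu,\nu',\bk).
\end{multline}
\end{theorem}

\begin{proof}
Consider the family~\eqref{eq:family}, in which $q_s=1$. By Theorem~\ref{thm:BDKS}, the left hand side of~\eqref{eq:main} is the coefficient of $q_{\nu'}t_{\bk}$ in $h_{g,\mu}$. We show that this coefficient equals the right hand side for every complex $\gamma\ne r$. Near $(\gamma,q,t)=0$ the function $h_{g,\mu}$ is holomorphic in all these variables, and the right hand side is continuous in $\gamma$. So it is enough to treat $\gamma\ne0$.

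The assumptions on $\nu'$ and $\bk$ say that the monomial $q_{\nu'}t_\bk$ is not in the monomial ideal $\fa$. We may therefore compute modulo $\fa$. Since $\phi(0)=0$ and $X\circ\phi=X_0$, the numbers $h_{g,\mu}$ are read off from the expansion of $\phi^*\omega_{g,n}$ in $X_0$. For this form we use Proposition~\ref{prop:taylor}.

By Proposition~\ref{prop:times}, the stable term with index $M$ is homogeneous of degree $M$ in $(q,t)$ modulo $\fa$. The unstable terms do not contribute. For $(g,n)=(0,2)$ they are constant, while $\ell+m\ge1$. For $(g,n)=(0,1)$ they have degree at most $1$ by Lemma~\ref{lem:Y}, while $\ell+m\ge2$. Thus only $M=\ell+m$ remains.

Insert Proposition~\ref{prop:base} for $\omega^0_{g,n+M}$. Apply~\eqref{eq:leaf} in the first $n$ variables and Proposition~\ref{prop:times} in the others. The monomial $q_{\nu'}t_\bk$ arises in $M!/(|\Aut\nu'||\Aut\bk|)$ ways, and summing over the powers of the $\psi$-classes gives $\mathcal I_g(\mu,\nu',\bk)$. With $\chi=2g-2+n+M$, the coefficient is
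\[
\frac{(r\beta)^{g-1+n+M}}{s^\chi}\cdot\frac{\beta^{(s\chi-\sum a_i)/r}}{\beta^\ell N^m\,|\Aut\nu'||\Aut\bk|}\prod_{i=1}^nA_{\mu_i}\cdot\mathcal I_g(\mu,\nu',\bk),
\]
where the $a_i$ are the indices in $\mathcal I_g$.

It remains to simplify the constant. We have $\bar\mu_i=r\lfloor\mu_i/r\rfloor+r-\mu_i$ and $|\mu|-|\nu'|=s(\ell(\nu)-\ell)$. Hence
\[
\frac{s\chi-\sum a_i}r=\frac{b-|\bk|}N-n-\sum_{i=1}^n\lfloor\mu_i/r\rfloor ,
\]
and $(b-|\bk|)/N=\lfloor b/N\rfloor$. Together with $r^{g-1+n+M}s^{-\chi}=N^\chi r^{1-g}$, this gives~\eqref{eq:main}.
\end{proof}

\subsection{Monotone and strictly monotone Hurwitz numbers}
Take $N=1$, so that $P=y$, $r=s$, and $\bk=\emptyset$. The weight is monotone for $\gamma=-1$ and strictly monotone for $\gamma=1$. We denote the corresponding numbers by $H_g^{(\gamma)}(\mu,\nu)$.

If $r>|\mu|$, then $\nu'=\nu$, the condition on the parts of $\nu$ is automatic, and $A_{\mu_i}=1$. Theorem~\ref{thm:main} becomes the following statement.

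\begin{corollary}\label{cor:double}
Let $\gamma=\pm1$, let $\nu\vdash|\mu|$ be an arbitrary partition of length $\ell$, and let $2g-2+n+\ell>0$. For every $r>|\mu|$,
\[
H^{(\gamma)}_g(\mu,\nu)=\frac{(r-\gamma)^{3g-3+n+\ell}}{r^{g-1}|\Aut\nu|}\int_{\oM_{g,n+\ell}}\frac{\Om_{g,n+\ell}(r,r;r-\mu_1,\dots,r-\mu_n,\nu_1,\dots,\nu_\ell)}{\prod_{i=1}^n\bigl(1-\frac{\mu_i}r\psi_i\bigr)\prod_{i=1}^\ell\bigl(1-\frac{\gamma\nu_i}{r(r-\gamma)}\psi_{n+i}\bigr)} .
\]
\end{corollary}

If instead all parts of $\nu$ equal $r$, then $\nu'=\emptyset$ and $b=2g-2+n+|\mu|/r$. Write $\langle\cdot\rangle$ for the fractional part.

\begin{corollary}\label{cor:orb}
Let $r$ divide $|\mu|$, let $\nu=(r,\dots,r)$, and let $2g-2+n>0$. The orbifold monotone Hurwitz numbers are
\[
\frac{(r+1)^{3g-3+n+\sum\langle\mu_i/r\rangle}}{r^{g-1}}\prod_{i=1}^n\binom{\mu_i+\lfloor\mu_i/r\rfloor}{\mu_i}\int_{\oM_{g,n}}\frac{\Omega^{(-1)}_{g,n}(r,r;\bar\mu)}{\prod_{i=1}^n(1-\frac{\mu_i}r\psi_i)} .
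\]
For $r\ge2$ the orbifold strictly monotone Hurwitz numbers, which count hypermaps, are
\[
\frac{(r-1)^{3g-3+n+\sum\langle\mu_i/r\rangle}}{r^{g-1}}\prod_{i=1}^n\binom{\mu_i-1}{\lfloor\mu_i/r\rfloor}\int_{\oM_{g,n}}\frac{\Omega^{(1)}_{g,n}(r,r;\bar\mu)}{\prod_{i=1}^n(1-\frac{\mu_i}r\psi_i)} .
\]
\end{corollary}

\begin{remark}
These numbers were shown to be quasi-polynomial in $\mu$ in~\cite{KLS}. Corollary~\ref{cor:orb} identifies the coefficients of the quasi-polynomials as intersection numbers.
\end{remark}

\subsection{Arbitrary weights}

\begin{corollary}\label{cor:all}
Let $G$ be any power series with $G(0)=1$, let $\nu\vdash|\mu|$ be arbitrary, and assume that $b>0$. Choose $\gamma=\pm1$ and any integers $s>|\mu|$ and $N>b$, and put $r=Ns$. Then
\[
H^G_g(\mu,\nu)=\frac{N^b\,(1-\gamma/r)^{g-1}}{|\Aut\nu|}\sum_{\bk\vdash b}\frac{\prod_{i}(r-\gamma)\,t_{k_i}(G)}{|\Aut\bk|}\;\mathcal I_g(\mu,\nu,\bk),
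\]
where
\[
t_k(G)=\frac N{\gamma(k+1)}\,[y^k]\,G(y)^{\gamma(k+1)/N}.
\]
\end{corollary}

\begin{proof}
Choose $\theta(y)$ with $1+\gamma\theta(y)\equiv G(y)^\gamma\pmod{y^N}$. The weight~\eqref{eq:weights} for $P=y^N+\theta$ agrees with $G$ up to order $y^b$, so it has the same Hurwitz number. Moreover, $t_k=t_k(G)$ for $k\le b$. Since $N>b$, this Hurwitz number is a homogeneous polynomial of weight $b$ in $t_1,\dots,t_b$. Theorem~\ref{thm:main} gives each of its coefficients, with $\nu'=\nu$ and $\lfloor b/N\rfloor=\lfloor\mu_i/r\rfloor=0$.
\end{proof}

\begin{remark}
The only case with $b=0$ is $g=0$, $\mu=\nu=(d)$, where the Hurwitz number is $1/d$. So Corollary~\ref{cor:all} covers all nontrivial weighted double Hurwitz numbers. For a general weight it uses up to $b$ auxiliary marked points, and we do not have a closed formula for the push-forward that forgets them.
\end{remark}

\section{Further examples}\label{sec:examples}

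\subsection{Single monotone Hurwitz numbers}
Let $\gamma=-1$ and $r=s=1$. Then $\cL$ is the dualizing sheaf, so $c(-R\pi_*\cL)=c(\E^\vee)$. Also $\cL^{-1}(-D)=\omega_{\log}^{-1}$, so $-R\pi_*(\cL^{-1}(-D))$ is the logarithmic tangent bundle $\mathcal T$ of $\oM_{g,n}$, see~\cite{GLN}. Corollary~\ref{cor:orb} shows that the numbers~\eqref{eq:ALS} equal
\[
\prod_{i=1}^n\binom{2\mu_i}{\mu_i}\int_{\oM_{g,n}}\frac{(1-\lambda_1+\dots\pm\lambda_g)^2\,\sum_j2^{3g-3+n-j}c_j(\mathcal T^\vee)}{\prod_{i=1}^n(1-\mu_i\psi_i)} .
\]
The integrand differs from the one in~\eqref{eq:ALS}, because we apply~\eqref{eq:DOSS} to $x=\log X$ rather than to $X$. For $(g,n)=(1,1)$ both integrals equal $(\mu_1-1)/12$.

\subsection{Atlantes and Bousquet-M\'elou--Schaeffer numbers}
Take $\gamma=1$ in Corollary~\ref{cor:all}. For the atlantes weight $G=e^{y^a}$, the only nonzero parameters are
\[
t_{aj}(G)=\frac1{j!}\Bigl(\frac{aj+1}N\Bigr)^{j-1},\qquad j\ge1 .
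\]
For the Bousquet-M\'elou--Schaeffer weight $G=(1+y)^a$ we get
\[
t_k(G)=\frac N{k+1}\binom{a(k+1)/N}k .
\]

\subsection{Completed cycles}
For $\gamma=0$ we have $t_k=\theta_k$. The variable $\theta_k$ is coupled to $\hbar^kk!\,\overline C_{k+1}$, where $\overline C_{k+1}$ is the completed cycle in the normalization of~\cite{ALS}. Let $\bk\vdash b>0$, $s>|\mu|$, and $N>b$. By Theorem~\ref{thm:main}, the connected Hurwitz number of the block $\overline C_{k_1+1}\cdots\overline C_{k_m+1}$ equals
\[
\frac{N^b\,r^m}{|\Aut\mu|\,|\Aut\nu|\prod_ik_i!}\int_{\oM_{g,n+\ell(\nu)+m}}\frac{\Omega^{(0)}\bigl(r,s;r-\mu,\nu,s(\bk+1)\bigr)}{\prod_{i=1}^n(1-\frac{\mu_i}r\psi_i)} .
\]
The case $\gamma=0$, $\ell=m=0$ of Theorem~\ref{thm:main} is the $qr$-ELSV formula of~\cite{DKPS}.

\subsection{Checks}
The following integrals are evaluated with Lemma~\ref{lem:graphs}. They test the normalizations and are not used in the proofs. In all of them $\gamma=\pm1$.

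\begin{example}
If $r$ divides $d$, then
\[
\int_{\oM_{1,1}}\frac{\Om_{1,1}(r,r;r)}{1-\frac dr\psi_1}=\frac1{24}\Bigl(d-\frac2\beta\Bigr).
\]
For $\gamma=1$ and $r=2$, Corollary~\ref{cor:orb} gives $\binom{d-1}{d/2}\frac{d-2}{24}$. Multiplying by $d$, we get $1,10,70$ for $d=4,6,8$. These are the numbers of gluings of a $d$-gon into a torus.
\end{example}

\begin{example}
For $g=1$ and $\mu=\nu=(d)$, the five stable graphs of $\oM_{1,2}$ in Corollary~\ref{cor:double} add up to $(d^2-1)(d-2\gamma)/24$ for every $r>d$. Summing over hook diagrams in~\eqref{eq:defH} gives the same value.
\end{example}

\begin{example}
For $g=0$ and $\mu=\nu=(1,1,1)$, Equation~\eqref{eq:defH} gives $4G_4+2G_1G_3+2G_2^2$. For $s=1$ and $N=3$, the coefficient of $t_1$ in this expression is $6-4\gamma$. The integral over $\oM_{0,4}$ in Theorem~\ref{thm:main} equals $\frac29(1-u)$ and its prefactor is $9\beta$. Their product is again $6-4\gamma$.
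\end{example}

\begin{thebibliography}{99}

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{A new family of weighted double Hurwitz numbers and a new ELSV-type formula with $\Omega$-classes}, arXiv:2605.00584.

\bibitem{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard, J.~Harnad, \emph{Weighted Hurwitz numbers and topological recursion}, Comm. Math. Phys. 375 (2020).

\bibitem{ALS} A.~Alexandrov, D.~Lewanski, S.~Shadrin, \emph{Ramifications of Hurwitz theory, KP integrability and quantum curves}, J. High Energy Phys. 2016, no.~5, 124.

\bibitem{BDKLM} G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski, E.~Moskovsky, \emph{Double Hurwitz numbers: polynomiality, topological recursion and intersection theory}, arXiv:2002.00900.

\bibitem{BG} G.~Borot, E.~Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, Comm. Math. Phys. 380 (2020).

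\bibitem{BKL} G.~Borot, M.~Karev, D.~Lewa\'nski, \emph{On ELSV-type formulae and relations between $\Omega$-integrals via deformations of spectral curves}, arXiv:2312.16049.

\bibitem{BS} G.~Borot, S.~Shadrin, \emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. 162 (2017).

\bibitem{BKW} V.~Bouchard, R.~Kramer, Q.~Weller, \emph{Topological recursion on transalgebraic spectral curves and Atlantes Hurwitz numbers}, arXiv:2304.07433.

\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, J. London Math. Soc. 109 (2024); arXiv:2012.14723.

\bibitem{CLPS} G.~Carlet, J.~van de Leur, H.~Posthuma, S.~Shadrin, \emph{Enumeration of hypermaps and Hirota equations for extended rationally constrained KP}, Commun. Number Theory Phys. 17 (2023).

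\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, \emph{Relations on $\oM_{g,n}$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.

\bibitem{Chi} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

\bibitem{DK} N.~Do, M.~Karev, \emph{Monotone orbifold Hurwitz numbers}, arXiv:1505.06503.

\bibitem{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, S.~Shadrin, \emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, arXiv:1905.04524.

\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001).

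\bibitem{Ey} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

\bibitem{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem{FLZ} B.~Fang, C.-C.~M.~Liu, Z.~Zong, \emph{All genus open-closed mirror symmetry for affine toric Calabi--Yau 3-orbifolds}, Algebr. Geom. 7 (2020).

\bibitem{GLN} A.~Giacchetto, D.~Lewa\'nski, P.~Norbury, \emph{An intersection-theoretic proof of the Harer--Zagier formula}, arXiv:2112.11137.

\bibitem{GH} M.~Guay-Paquet, J.~Harnad, \emph{Generating functions for weighted Hurwitz numbers}, J. Math. Phys. 58 (2017).

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

\bibitem{JPT} P.~Johnson, R.~Pandharipande, H.-H.~Tseng, \emph{Abelian Hurwitz--Hodge integrals}, Michigan Math. J. 60 (2011).

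\bibitem{KLS} R.~Kramer, D.~Lewa\'nski, S.~Shadrin, \emph{Quasi-polynomiality of monotone orbifold Hurwitz numbers and Grothendieck's dessins d'enfants}, Doc. Math. 24 (2019).

\bibitem{LPSZ} D.~Lewanski, A.~Popolitov, S.~Shadrin, D.~Zvonkine, \emph{Chiodo formulas for the $r$-th roots and topological recursion}, Lett. Math. Phys. 107 (2017); arXiv:1504.07439.

\end{thebibliography}

\end{document}
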